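\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Interferometric preparation of exactly single-mode Bell states using
pulse-pumped down-conversion in crystals of arbitrary thickness and dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that pulse-pumped spontaneous parametric down-conversion
(SPDC) can prepare polarization Bell states in which each photon occupies
exactly one temporal mode, without filters, amplitude post-selection, or
group-velocity matching. Existing interferometric sources make the two
polarization amplitudes of one pair indistinguishable. The present scheme also
makes photons from independent sources indistinguishable. First, we prove that,
with first-order dispersion, no finite superlattice of domain-engineered
crystals of one material can do this. We then give a sequence of twelve uniform
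type-II crystals and lossless phase masks that does, at low gain, for any
thickness and to all orders in dispersion. Its pair probability is up to one
half of that of one unfiltered crystal receiving the same total pump energy.
A similar sequence of fourteen type-I crystals emits into any prescribed
band-limited mode.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A test of Bell's inequality uses one entangled pair at a time. Teleportation,
entanglement swapping, and the assembly of multiphoton states ask for more,
because photons born in different sources must interfere. For these tasks the
ideal output of spontaneous parametric down-conversion (SPDC) is a state such as
\begin{equation}
\frac{|H_1,V_2\rangle+e^{i\varphi}|V_1,H_2\rangle}{\sqrt2}
\otimes|g_1\rangle|g_2\rangle , \label{target}
\end{equation}
where $|g_1\rangle$ and $|g_2\rangle$ are fixed single-photon wave packets. We
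call this a \emph{single-mode Bell state}. Wave plates convert it into the other
Bell states.

This paper shows how to prepare the state (\ref{target}) exactly, in the usual
low-gain theory, with a fixed number of thick crystals of any dispersion. In
section \ref{type2theory} we establish what limits the standard type-II methods
and then give the new scheme. Its brightness and tolerances are calculated in
section \ref{type2design}. Sections \ref{type1theory} and \ref{type1design}
treat type-I SPDC. All results are analytical, and no experiment or simulation
is reported.

A femtosecond pump spoils the polarization entanglement of type-II SPDC
\cite{keller}. Kim, Chekhova, Kulik, Rubin, and Shih restored it by superposing
the emission of two crystals in a Mach-Zehnder interferometer (MZI) \cite{kim}.
Their scheme needs neither spectral nor amplitude post-selection, whatever the
crystal thickness and pump bandwidth. Later geometries made such sources stable
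\cite{stable}. In all of them, however, the two photons keep the frequency
entanglement produced by the crystal. Each photon alone is in a mixed state and
interferes imperfectly with a photon from another source.

Filters reduce this mixedness at the cost of flux and heralding efficiency
\cite{meyer}. The usual alternative is group-velocity matching \cite{gvm},
combined with domain engineering \cite{domain}. It requires the group velocity
of the pump to lie between those of the signal and the idler. Even then it is
approximate. Quesada and Bra\'nczyk proved that, with first-order dispersion,
the amplitude from one crystal factorizes only if the pump spectrum and the
phase-matching function are both Gaussian \cite{quesada}, and a Gaussian
phase-matching function needs an infinitely long crystal.

Interference between successive crystals \cite{herzog} offers more freedom.
U'Ren \emph{et al.} alternated crystals with birefringent spacers to relax the
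group-velocity condition \cite{uren}. Cui \emph{et al.} introduced multistage
nonlinear interferometers with dispersive or programmable spectral phases, which
produce nearly factorable spectral islands to be selected by band-pass filters
\cite{cui}. Very recently, Sevilla-Guti\'errez \emph{et al.} suppressed the side
lobes of the phase-matching function by superposing two oppositely detuned sinc
functions \cite{sevilla}. Under symmetric group-velocity matching they calculate
a purity of $0.98$ for plane waves and above $0.99$ with focusing. The last two
works are the closest to ours, and we use their ingredients: spectral phases
between stages, and detuned crystals. What is new is a finite arrangement of
these ingredients that cancels the phase-matching function identically. To our
knowledge, no earlier scheme gives unit purity and unit heralding efficiency
with crystals of finite length, with or without group-velocity matching.

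\section{Single-mode Bell states using type-II SPDC: Theory}\label{type2theory}

We begin with one collinear type-II crystal of thickness $L$, driven by a
classical pump of spectral amplitude $\alpha$. First-order perturbation theory
gives the two-photon state \cite{keller}
\begin{equation}
|\psi\rangle=C\int d\omega_o d\omega_e\,f(\omega_o,\omega_e)\,
a_o^\dagger(\omega_o)a_e^\dagger(\omega_e)|0\rangle ,
\end{equation}
where $C$ is a constant. With phases referred to the center of the crystal,
\begin{equation}
f=\alpha(\omega_p)\sinc X,\qquad X=(k_p-k_o-k_e)L/2 .
\end{equation}
Here $\omega_p=\omega_o+\omega_e$ and $\sinc X=\sin X/X$. Any poling wave vector
is included in $k_p$. The only property of the material that our scheme uses is
that the mismatch is a sum,
\begin{equation}
X=x_p(\omega_p)+x_o(\omega_o)+x_e(\omega_e), \label{additive}
\end{equation}
of three real continuous functions. This holds to all orders in dispersion.

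For comparisons with earlier work we also use the first-order dispersion model
of Ref.~\cite{kim}. Let $\nu_k=\omega_k-\Omega_k$ be the detunings from the
phase-matched frequencies, and let $u_k$ be the group velocities. Since
$\nu_p=\nu_o+\nu_e$, we may then take
\begin{equation}
x_p=0,\quad x_k=\kappa_k\nu_k,\quad
\kappa_{o,e}=-\frac L2\Big(D_+\pm\frac D2\Big), \label{linear}
\end{equation}
where $D_+=(1/u_o+1/u_e)/2-1/u_p$ and $D=1/u_o-1/u_e\neq0$.

The MZI of Ref.~\cite{kim} contains two identical emitters, one rotated by
$90^\circ$. A polarizing beam splitter sends the $o$ photon of either emitter to
port 1 and the $e$ photon to port 2. When the arms are balanced, the output is
\begin{equation}
|\psi\rangle\propto\big(|H_1,V_2\rangle+e^{i\varphi}|V_1,H_2\rangle\big)
\otimes|f\rangle \label{mzi}
\end{equation}
for any $f$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the Schmidt weights of $f$,
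normalized to unit sum. The spectral purity of either photon is
$P=\sum_n\lambda_n^2$. The state (\ref{mzi}) has the form (\ref{target}) exactly
when $P=1$.

To see why $P$ matters, take one pair from each of two such sources and mix the
port-1 photons on a 50/50 beam splitter. Accept the events with orthogonal
polarizations in different outputs. They occur if the two photons are in
$|\Psi^-\rangle$ with a symmetric spectral state, or in $|\Psi^+\rangle$ with an
antisymmetric one, where
$|\Psi^\pm\rangle\propto|H,V\rangle\pm|V,H\rangle$. The two polarization states
are equally likely, and the two spectral symmetries have probabilities
$(1\pm P)/2$. The fidelity of entanglement swapping therefore has the familiar
value
\begin{equation}
F=(1+P)/2 . \label{swap}
\end{equation}

Let us first ask how far the standard methods can raise $P$ in the model
(\ref{linear}). One crystal with any poling profile and any pump has
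$f=\alpha(\nu_o+\nu_e)\Phi(\kappa_o\nu_o+\kappa_e\nu_e)$, with $\alpha$ and
$\Phi$ square integrable. A change of variables gives
\begin{equation}
\|f\|^2=\|\alpha\|^2\|\Phi\|^2/|\kappa_o-\kappa_e| , \label{norm}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. For normalized $g(\nu_o)$ and $h(\nu_e)$,
apply the Cauchy-Schwarz inequality to the two factors $\alpha g^*$ and
$\Phi h^*$. This yields
$|\langle gh|f\rangle|^2\le\|\alpha\|^2\|\Phi\|^2/|\kappa_o|$. The other grouping
gives the same bound with $\kappa_e$. The maximum of
$|\langle gh|f\rangle|^2/\|f\|^2$ is $\lambda_1$, so
\begin{equation}
P\le\lambda_1\le\frac{|D|}{|D_+|+|D|/2}. \label{bound}
\end{equation}
When $|D_+|>|D|/2$, the pump is slower than both photons or faster than both.
No pump shaping or domain engineering can then bring $P$ above this fixed
number, which is less than one.

A superlattice can evade Eq.~(\ref{bound}), but it cannot reach $P=1$. Consider
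$N$ finite crystals with the same $D$ and $D_+$, each with its own poling
profile and its own finite-energy pump pulse, and with arbitrary $o$ and $e$
delays between them. Let $t_o$ and $t_e$ be the exit times, $t_-=t_o-t_e$, and
$t_+=(t_o+t_e)/2$. For a pair born in a given crystal, $t_-$ fixes the point of
birth, and $\xi=t_+-(D_+/D)t_-$ fixes the time within the pump pulse
\cite{keller}. Delays only shift these two variables. The total biphoton is thus
\begin{equation}
\Pi=\sum_{j=1}^N E_j(\xi)\chi_j(t_-), \label{superlattice}
\end{equation}
where the pump envelopes $E_j$ are square integrable and the profiles $\chi_j$
vanish outside a bounded interval.

Suppose that $\Pi=g(t_o)h(t_e)\neq0$. Since $\Pi$ vanishes for large $|t_-|$,
both $g$ and $h$ have bounded essential support. Let $b$ be the upper end of the
support of $g$, and $a$ the lower end of that of $h$. For every $\delta>0$, the
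product is nonzero on a subset of $[b-\delta,b]\times[a,a+\delta]$ of positive
area. Hence some slice of $\Pi$ at fixed $t_-\ge b-a-2\delta$ is a nonzero
element of the span of the $E_j$. This slice vanishes unless
$b-2\delta\le t_o\le b$, so it is confined to an interval $I$ of length $2\delta$
in $\xi$. Now let $e_1,\dots,e_M$, with $M\le N$, be an orthonormal basis of the
span. Every unit vector $v$ in the span obeys
$\int_I|v|^2\le\sum_l\int_I|e_l|^2$. The right side is less than one for all
sufficiently short intervals, which is a contradiction. Thus $P<1$ for every
finite superlattice (\ref{superlattice}), even with group-velocity matching.

Let us now consider the new scheme. Several uniform crystals of thickness $L$
lie on a common axis. Crystal $j$ has its own pump pulse $\alpha_j$, derived
from a common laser, which is injected and removed by dichroic mirrors. Each
crystal is followed by a phase-only pulse shaper, or mask, that acts separately
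on the $o$ and $e$ fields. Let $m_j^o(\omega_o)$ and $m_j^e(\omega_e)$ be the
total phase factors acquired between the center of crystal $j$ and the output.
Any list of such factors can be realized: the mask after crystal $j$ is set to
$m_j^k/m_{j+1}^k$, divided by the intervening propagation phase factor, with
$m_{N+1}^k=1$. At first order the amplitudes add,
\begin{equation}
f=\sum_j\alpha_j(\omega_p)\,m_j^o(\omega_o)\,m_j^e(\omega_e)\sinc X_j .
\label{chain}
\end{equation}
Because $|m_j^k|=1$, no photon is absorbed or rejected.

We use crystals of two kinds, with mismatches
\begin{equation}
X_\pm=X\pm\pi/4 .
\end{equation}
For example, their poling wave vectors may differ by $\pi/L$. Since
$\sin X_+=\cos X_-$, we have
\begin{equation}
X_+\sinc X_+ + iX_-\sinc X_-=e^{iX_-}. \label{bezout}
\end{equation}
By Eq.~(\ref{additive}), the right side is a product of a pump phase, an $o$
phase, and an $e$ phase. It is the amplitude of an infinitely thin crystal. (The
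use of several transfer functions without common zeros to undo a convolution is
known from multichannel deconvolution \cite{casey}.) The weights $X_\pm$ depend
on both photon frequencies, so no single mask can supply them. They are,
however, sums of single-frequency functions, and such sums can be formed by
interference.

Choose any bounded frequency intervals $S_o$ and $S_e$, and any number $w>0$.
For $k=o,e$, define two phase factors by
\begin{equation}
(r_k,s_k)=
\begin{cases}
\Big(\dfrac{w+ix_k}{w-ix_k},\,1\Big), & \omega_k\in S_k,\\[2mm]
(-1,-1), & \omega_k\notin S_k .
\end{cases}
\end{equation}
The function $g_k=(1+r_k)/2$ equals $w/(w-ix_k)$ in $S_k$ and vanishes
elsewhere. At all frequencies,
\begin{align}
(1+r_o)(1+r_e)&=4g_og_e, \label{idA}\\
-iw(r_or_e-1)(1+s_os_e)&=4(x_o+x_e)g_og_e . \label{idB}
\end{align}
The first line follows from the definition of $g_k$. For the second there are
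three cases. If both photons are in their bands, then $s_os_e=1$ and
\[
r_or_e-1=\frac{2iw(x_o+x_e)}{(w-ix_o)(w-ix_e)},
\]
which gives the result. If exactly one photon is outside its band, then
$1+s_os_e=0$. If both are outside, then $r_or_e=1$. In the last two cases both
sides vanish.

\begin{table}[b]
\caption{Total phase factors and pump weights, with $y_\pm=x_p\pm\pi/4$. Each
row is used for one crystal of each kind.}\label{masks}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & $m_n^o$ & $m_n^e$ & $4c_n^\pm$\\ \hline
1 & $1$ & $1$ & $y_\pm+iw$\\
2 & $r_o$ & $r_e$ & $y_\pm-iw$\\
3 & $r_o$ & $1$ & $y_\pm$\\
4 & $1$ & $r_e$ & $y_\pm$\\
5 & $s_o$ & $s_e$ & $iw$\\
6 & $s_or_o$ & $s_er_e$ & $-iw$
\end{tabular}
\end{ruledtabular}
\end{table}

Multiply Eq.~(\ref{idA}) by $y_\pm=x_p\pm\pi/4$ and add Eq.~(\ref{idB}). On
expanding the left sides we obtain
\begin{equation}
\sum_{n=1}^6c_n^\pm(\omega_p)\,m_n^o\,m_n^e=X_\pm\,g_og_e , \label{six}
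\end{equation}
with the entries of Table \ref{masks}. Every $m_n^k$ is a pure phase, and every
$c_n^\pm$ depends on the pump frequency only.

We therefore take six crystals of each kind, with pumps
\begin{equation}
\alpha_n^+=Ac_n^+,\qquad\alpha_n^-=iAc_n^- . \label{pumps}
\end{equation}
Here $A(\omega_p)=A_0e^{-iy_-}$ on the bounded interval $S_o+S_e$, with $A_0$ a
constant. Outside this interval $g_og_e=0$, so $A$ may fall to zero in any way
and the pulses have finite energy. Equations (\ref{chain}), (\ref{six}), and
(\ref{bezout}) now give our main result,
\begin{align}
f&=A\,g_og_e\,\big(X_+\sinc X_++iX_-\sinc X_-\big)\nonumber\\
&=A_0\,\big[g_oe^{ix_o}\big](\omega_o)\;\big[g_ee^{ix_e}\big](\omega_e).
\label{main}
\end{align}
\emph{The entire two-photon output of the twelve crystals is a product of two
single-photon wave packets, for every thickness and every dispersion law.} The
bands $S_k$ are not filters. Emission outside them cancels by interference, and
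every photon that leaves the device is accompanied by its partner.

With one such sequence in each arm of the MZI, Eq.~(\ref{mzi}) becomes the
single-mode Bell state (\ref{target}). Thus $P=1$, and $F=1$ by
Eq.~(\ref{swap}). If the pumps of one arm are delayed by $T_p$, its amplitude is
multiplied by $e^{i\omega_pT_p}$. Behind analyzers at angles $\theta_1$ and
$\theta_2$, the coincidence rate is then
\begin{align}
R_c\propto{}&\cos^2\theta_1\sin^2\theta_2+\sin^2\theta_1\cos^2\theta_2
\nonumber\\
&+\tfrac12\sin2\theta_1\sin2\theta_2\,
\mathrm{Re}\big[\gamma_o(T_p)\gamma_e(T_p)\big],
\end{align}
where $\gamma_k(T)=\int d\omega\,|g_k|^2e^{i\omega T}/\|g_k\|^2$. At $T_p=0$ this
is $\sin^2(\theta_1+\theta_2)$. The full polarization visibility of
Ref.~\cite{kim} is retained, and the fringe envelope is now a product of two
single-photon coherence functions.

The construction has two extensions. First, the modes can be prescribed. Let
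$g_o$ and $g_e$ be any bounded functions supported in $S_o$ and $S_e$, scaled so
that $|g_k|<1$ and $|x_kg_k|<1$. Write
\begin{equation}
X_\pm g_og_e=y_\pm\,g_og_e+(x_og_o)g_e+g_o(x_eg_e). \label{general}
\end{equation}
As in double-phase holography \cite{hsueh}, any function $G$ with $|G|\le1$ is
the mean of the two phase factors $e^{i\arg G}(|G|\pm i\sqrt{1-|G|^2})$. Each of
the three products in Eq.~(\ref{general}) thus takes four crystals, and
Eq.~(\ref{main}) follows with 24 crystals in all. For real $g_k$ one can use the
factors $G\pm i\sqrt{1-G^2}$, so the masks are smooth whenever $g_k$ and $x_k$
are.

Second, let each frequency label include a transverse wave vector $\mathbf q_k$.
In a wide crystal $\mathbf q_p=\mathbf q_o+\mathbf q_e$, and the longitudinal
mismatch still has the form (\ref{additive}). The derivation is unchanged,
provided that the pumps and masks address frequency and direction jointly. It
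then gives one spatiotemporal mode per photon, with diffraction and transverse
walk-off included.

\section{Single-mode Bell states using type-II SPDC: Design}\label{type2design}

An exact cancellation would be of little use if it also canceled most of the
flux. We evaluate the flux in the model (\ref{linear}), with
$\kappa_o\kappa_e\neq0$. Choose $w=\pi/4$, let $S_k$ be the band
$|x_k|\le\pi/4$, and set $A=0$ outside $S_o+S_e$. The weights $c_n^\pm$ are now
constants, so all twelve pumps are copies of a single flat-spectrum pulse.

Direct integration gives $\|g_k\|^2=\pi^2/(8|\kappa_k|)$, and hence
\begin{equation}
\|f\|^2=\frac{\pi^4|A_0|^2}{64|\kappa_o\kappa_e|}.
\end{equation}
From Table \ref{masks}, $\sum_{n,\pm}|c_n^\pm|^2=\pi^2/16$. The pump band has
width $(\pi/2)(1/|\kappa_o|+1/|\kappa_e|)$. The total pump energy is therefore
proportional to
\begin{equation}
W=\sum_j\|\alpha_j\|^2=
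\frac{\pi^3|A_0|^2(|\kappa_o|+|\kappa_e|)}{32|\kappa_o\kappa_e|}.
\end{equation}
If all of this energy were sent into one unfiltered crystal, Eq.~(\ref{norm})
would give $\|f_0\|^2=\pi W/|\kappa_o-\kappa_e|$ for any pulse shape. The ratio
of the pair probabilities is
\begin{equation}
B=\frac{\|f\|^2}{\|f_0\|^2}
=\frac{|\kappa_o-\kappa_e|}{2(|\kappa_o|+|\kappa_e|)}
=\frac12\min\Big(1,\frac{|D|}{2|D_+|}\Big). \label{bright}
\end{equation}
The reference here is one crystal of thickness $L$, and pump energy is counted
after shaping. We have not optimized $w$ or the bands.

As an illustration, take $|D_+|=|D|$. By Eqs.~(\ref{bound}) and (\ref{swap}), a
source with one crystal in each arm has $P\le2/3$ and $F\le5/6$ without filters,
whatever its poling and pump. The present scheme has $P=F=1$ with $B=1/4$. For
$|D|L=600$ fs, the required pump pulses are about 400 fs long.

The size of $B$ also controls the sensitivity to errors. Let the $j$th term
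$f_j$ of Eq.~(\ref{chain}) be multiplied by
$1+\epsilon_j(\omega_o,\omega_e)$, which describes amplitude and phase errors in
the pumps and masks. Put $\delta f=\sum_j\epsilon_jf_j$. The sine of the angle
between $f$ and $f+\delta f$ is at most $\|\delta f\|/\|f\|$. Since $f$ is a
product, the perturbed state has $\lambda_1\ge1-\|\delta f\|^2/\|f\|^2$. Using
$P\ge\lambda_1^2\ge2\lambda_1-1$, we find
\begin{equation}
1-P\le2\|\delta f\|^2/\|f\|^2 . \label{error}
\end{equation}
Equation (\ref{norm}) gives $\sum_j\|f_j\|^2=\|f\|^2/B$. If
$|\epsilon_j|\le\epsilon$, the Cauchy-Schwarz inequality then yields
$1-P\le24\epsilon^2/B$ in the worst case. If the errors of different terms are
uncorrelated, with zero mean and variance at most $\epsilon^2$, the cross terms
average out and
\begin{equation}
\langle1-P\rangle\le2\epsilon^2/B .
\end{equation}
For $\epsilon=0.02$ and $B=1/4$ this is $0.32\%$. The steps in the masks can be
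realized only with finite spectral resolution. Equation (\ref{error}) applies to
that error too, and the smooth masks obtained from Eq.~(\ref{general}) avoid the
steps.

The offset between the two kinds of crystal must be known, but it need not have
the value used above. For any $d=X_+-X_-$,
\begin{equation}
\sin X_+-e^{-id}\sin X_-=e^{iX_-}\sin d . \label{offset}
\end{equation}
One puts $y_\pm=X_\pm-x_o-x_e$, replaces the factor $i$ in Eq.~(\ref{pumps}) by
$-e^{-id}$, and divides $A$ by $\sin d$. Equation (\ref{main}) then holds even
if $d$ depends on $\omega_p$, provided that $\sin d$ stays away from zero on the
pump band.

The main practical obstacle is insertion loss, together with the phase locking
of the pumps. Suppose that photons from crystal $j$ reach the output with
frequency-independent probabilities $\eta_j^o$ and $\eta_j^e$. The amplitude for
both to survive is multiplied by $(\eta_j^o\eta_j^e)^{1/2}$, which can be
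compensated exactly in $\alpha_j$. Surviving pairs are then still described by
Eq.~(\ref{main}), and $F=1$ in fourfold coincidences at leading order. Loss does
produce unpaired photons, so the heralding efficiency is unity only for lossless
optics.

\section{Single-mode Bell states using type-I SPDC: Theory}\label{type1theory}

In degenerate collinear type-I SPDC, both photons belong to the same field,
which we take to be $H$ polarized. The mismatch is
\begin{equation}
X=x_p(\omega_1+\omega_2)+x(\omega_1)+x(\omega_2).
\end{equation}
Second-order dispersion is essential here \cite{kim}, but this causes no
difficulty because we never expand $X$. The difficulty is that a mask cannot act
differently on the two photons, as rows 3 and 4 of Table \ref{masks} require.

We use instead the $V$ polarization, which is not phase matched and crosses the
crystals freely. Let the element after each crystal be a lossless,
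frequency-dependent polarization transformation. A photon born in crystal $j$
then leaves with a unit Jones vector $\mathbf U_j(\omega)$, and
\begin{equation}
f=\sum_j\alpha_j(\omega_p)\sinc X_j\;
\mathbf U_j(\omega_1)\otimes\mathbf U_j(\omega_2).
\end{equation}
Any list of unit vectors can be realized. Choose unitary matrices $T_j(\omega)$
with $T_j\hat e_H=\mathbf U_j$ and $T_{N+1}=1$. Then make the total
transformation from crystal $j$ to the next crystal, or to the output, equal to
$T_{j+1}^{-1}T_j$.

Let $g(\omega)$ be any bounded function supported in a bounded interval $S$,
scaled so that $(1+x^2)|g|^2\le1$. With $\zeta=e^{2\pi i/3}$, define the seven
unit vectors
\begin{align}
\mathbf U_l&=g\,\hat e_H+\zeta^l\sqrt{1-|g|^2}\,\hat e_V,\\
\mathbf U_{\sigma\tau}&=(1+i\sigma x)g\,\hat e_H
+\tau\sqrt{1-(1+x^2)|g|^2}\,\hat e_V , \label{four}
\end{align}
where $l=0,1,2$ and $\sigma,\tau=\pm1$. Write
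$\Gamma=g(\omega_1)g(\omega_2)\,\hat e_H\otimes\hat e_H$. Then
\begin{align}
\sum_l\mathbf U_l\otimes\mathbf U_l&=3\Gamma, \label{idC}\\
\sum_{\sigma,\tau}\sigma\,\mathbf U_{\sigma\tau}\otimes\mathbf U_{\sigma\tau}
&=4i\,[x(\omega_1)+x(\omega_2)]\,\Gamma . \label{idD}
\end{align}
In Eq.~(\ref{idC}), every component containing $V$ vanishes because
$\sum_l\zeta^l=\sum_l\zeta^{2l}=0$. In Eq.~(\ref{idD}), the $HV$ and $VH$
components cancel in the sum over $\tau$, and the $VV$ component cancels in the
sum over $\sigma$. The $HH$ component follows from
$(1+ix)(1+ix')-(1-ix)(1-ix')=2i(x+x')$.

Give the three vectors $\mathbf U_l$ the weight $c^\pm=y_\pm/3$, and the four
vectors $\mathbf U_{\sigma\tau}$ the weight $c^\pm=\sigma/(4i)$. The weighted sum
of the seven tensor products is then $X_\pm\Gamma$. We take seven crystals of
each kind and the pumps (\ref{pumps}), with $A=A_0e^{-iy_-}$ on $S+S$. Equation
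(\ref{bezout}) gives
\begin{equation}
f=A_0\,\big[ge^{ix}\big](\omega_1)\,\big[ge^{ix}\big](\omega_2)\;
\hat e_H\otimes\hat e_H . \label{main1}
\end{equation}
Fourteen crystals thus emit both photons into one mode, whose bounded,
band-limited spectrum can be chosen freely. No light leaves in the $V$
polarization.

\section{Single-mode Bell states using type-I SPDC: Design}\label{type1design}

Splitting the pair (\ref{main1}) on a beam splitter would require amplitude
post-selection, as in the type-I MZI of Ref.~\cite{kim}. This is avoided by
time-reversed Hong-Ou-Mandel interference \cite{rhom}. Let four identical
sequences feed the $H$ and $V$ modes of the two inputs $a$ and $b$ of a 50/50
beam splitter. Their pump phases are set to give
\begin{equation}
\big[a_H^{\dagger2}-b_H^{\dagger2}
+e^{i\varphi}(a_V^{\dagger2}-b_V^{\dagger2})\big]|0\rangle ,
\end{equation}
where all operators refer to the temporal mode $ge^{ix}$. The beam splitter maps
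$a^\dagger\to(c_1^\dagger+c_2^\dagger)/\sqrt2$ and
$b^\dagger\to(c_1^\dagger-c_2^\dagger)/\sqrt2$, so that
$a^{\dagger2}-b^{\dagger2}\to2c_1^\dagger c_2^\dagger$. The output is
\begin{equation}
\big(|H_1,H_2\rangle+e^{i\varphi}|V_1,V_2\rangle\big)
\otimes|ge^{ix}\rangle|ge^{ix}\rangle .
\end{equation}
Every pair is split, and its two photons have the same pure wave packet.

No poling is needed in the type-I scheme. In a negative uniaxial crystal such as
BBO, both down-converted photons are ordinary waves. A change of cut angle
alters only $k_p$ and the effective nonlinearity, and the latter is absorbed in
the pump amplitude. The offset $d$ between two slightly different cuts therefore
depends on $\omega_p$ alone. By Eq.~(\ref{offset}), the result (\ref{main1})
remains exact to all orders in dispersion.

The sequence can be shortened if the group-velocity dispersion of the pump is
negligible and the offset is the constant $\pi/2$. We may then set $x_p=0$ and
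replace $x$ by $x\pm\pi/8$ in Eq.~(\ref{four}) for the two kinds of crystal,
scaling $g$ so that both square roots are real. Equation (\ref{idD}) alone now
supplies $X_\pm\Gamma$, and eight crystals suffice. The dispersion of the
down-converted light is still arbitrary.

\section{Conclusion}\label{conclusion}

The interferometer of Kim \emph{et al.} removes the crystal thickness from the
polarization visibility of one pair. We have shown that interference can also
remove it from the visibility between different pairs. Two sinc functions offset
by a quarter period combine into a pure phase. Because the phase mismatch is
additive, the weights needed for this can be formed with finitely many pump
pulses and lossless masks.

With ideal elements, the resulting Bell states have unit spectral purity, unit
heralding efficiency, and unit swapping fidelity, for both type-II and type-I
SPDC and for any dispersion. In the first-order dispersion model, single
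crystals and finite superlattices cannot reach these values, whereas the type-II
sequence reaches them at the finite cost in flux given by Eq.~(\ref{bright}).

Like the result of Ref.~\cite{kim}, these statements concern the leading order
in the pump amplitude. Emission remains probabilistic, and multipair events and
high-gain corrections are not removed. We do not know the smallest number of
crystals that permits exact factorization. Since insertion loss grows with that
number, reducing it is the most useful next step toward an experiment.

\end{document}
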